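# Streaming minimum cut by halving monochromatic cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Garces, Li, Lin, Nelson, Shah and Woodruff showed that the minimum cut of a weighted graph can be $(1+\varepsilon)$-approximated in one pass over an insertion-only stream with $\widetilde O(n/\varepsilon)$ bits. We give a short proof with better running times. Our sketch colours the edges by hashing their endpoints, finds monochromatic cycles of any length, and doubles a random alternating half of each cycle while deleting the other half. Its analysis is an elementary second-moment calculation.

## 1. Introduction

A graph $G$ on a known set $V$ of $n$ vertices arrives as a stream of $m\le \mathrm{poly}(n)$ weighted edges, in an arbitrary fixed order. Parallel edges are allowed. Weights are positive integers whose sum is less than $2^L$, where $L=O(\log n)$. Real weights in a polynomially bounded range reduce to this case by scaling and rounding.

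Write $G(S)$ for the total weight of the edges between $S$ and $V\setminus S$, and let $\lambda=\min_{\emptyset\ne S\subsetneq V}G(S)$. The notation $\widetilde O$ hides powers of $\log n$. "With high probability" means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is a one-pass algorithm that, with high probability, outputs a number in $[(1-\varepsilon)\lambda,(1+\varepsilon)\lambda]$ and a cut of weight at most $(1+\varepsilon)\lambda$. It takes $\widetilde O(m+n)$ total update time and $\widetilde O(n^2)$ post-processing time, and uses $\widetilde O(n/\varepsilon)$ bits throughout.*

### Previous proofs

Ding et al. [DGL+25] proved this theorem with total update time $\widetilde O(m)+(n/\varepsilon^2)^{1+o(1)}$ and post-processing time $\widetilde O(n^2/\varepsilon^2)$. They also proved that $\Omega(n/\varepsilon)$ bits are necessary for $\varepsilon>1/n$. Cohen-Addad, Woodruff, Xie and Zhou [CWXZ25] improved a logarithmic factor in the space, with polynomial update time.

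The difficulty is to maintain a *for-each cut sketch*: a summary of size $\widetilde O(n/\varepsilon)$ that estimates any one fixed cut within a factor $1\pm\varepsilon$. Andoni et al. [ACK+16] first constructed such sketches offline. There are two main streaming constructions.

* Ding et al. use the spectral sketches of Chu et al. [CGP+18], which rest on expander decomposition and short-cycle decomposition. For speed they add a space-efficient short-cycle algorithm, online leverage-score sampling and a Johnson–Lindenstrauss sketch.
* Liu, Nguyen, Shah and Woodruff [LNSW26] give the simplest previous construction I know. They hash the two endpoints of each edge to place it in one of $O(1/\varepsilon^2)$ cells. In each cell, exact counters give the difference between the weights crossing the cut in the two directions. An $\ell_1$-sampler and an unbiased Cauchy-sketch estimator are then combined to estimate the smaller of the two weights. Their sketch has polylogarithmic update time and, unlike ours, also handles deletions. Their minimum-cut theorem states no post-processing bound.

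### What is new

We replace these constructions by the following one, which is proved from scratch in Section 2.

**Theorem 2.** *Let $1/n\le\varepsilon<1$. In one pass, using $O(nL^{3/2}/\varepsilon)$ words and $O((m+n)L)$ time, one can compute a positively reweighted subgraph $H$ of $G$ such that, for each fixed $S\subseteq V$,*
$$\mathbb E\,H(S)=G(S),\qquad \operatorname{Var}H(S)\le \tfrac14\varepsilon^2G(S)^2 .$$

Two ideas are borrowed. Rounding along alternating cycles is classical (see [GKPS06]) and was brought to graph sketching by [CGP+18]. Hashing both endpoints, so that edges crossing a cut in opposite directions rarely collide, is due to [LNSW26].

The new observation is Lemma 3. The squared error from rounding a cycle is controlled by its number of oppositely crossing pairs of edges, *whatever its length*. So after hashing, any cycles will do. This removes the expanders, short cycles and leverage scores of the first construction, and the samplers and norm estimators of the second. The estimate of a cut is simply its weight in $H$.

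Section 3 deduces Theorem 1 by the reduction used in the earlier proofs. The only graph-theoretic result we cite without proof is the Benczúr–Karger sparsifier, at an accuracy independent of $\varepsilon$.

## 2. The sketch

### The algorithm

Put $k=\lceil 3\sqrt L/\varepsilon\rceil$. Orient each edge arbitrarily, writing it as $(u,v)$ with *tail* $u$ and *head* $v$.

There are levels $i=0,\dots,L-1$. Level $i$ holds a list of edges, each of weight $2^i$. When an edge of weight $w$ arrives, insert a copy at level $i$ for each term $2^i$ in the binary expansion of $w$. Copies count as distinct edges.

Each level draws its own two independent, uniformly random functions $f,g:V\to[k]$. At that level, the *colour* of $(u,v)$ is the pair $(f(u),g(v))$. The level views its edges as a bipartite multigraph on $2nk$ nodes:
$$(u,v)\quad\text{joins the left node }(u,g(v))\text{ to the right node }(v,f(u)).$$
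Edges meeting at a left node have the same tail and the same colour. Edges meeting at a right node have the same head and the same colour. In this section a *cycle* is a simple cycle of this multigraph, possibly of length two. Every cycle is even and monochromatic.

> **Flush.** Whenever level $i$ holds $4nk$ edges, remove edge-disjoint cycles from it so that at most $2nk$ edges remain. For each removed cycle, toss a fair coin to choose one of its two alternating halves. Insert the chosen edges one at a time at level $i+1$, which doubles their weight. Discard the other half.

The output $H$ consists of the edges held at all levels when the stream ends.

### Space and time

A flush preserves total weight, so no edge reaches level $L$. Each level needs $O(nk)$ words, including the tables of $f$ and $g$. The total is $O(nkL)=O(nL^{3/2}/\varepsilon)$ words.

The cycles are found in $O(nk)$ time by a deterministic depth-first walk. Extend a path along unused edges. Whenever the path meets itself, cut off the resulting cycle. Whenever its last node has no unused edge, retreat from that node and set aside the edge leading to it, if any. Restart when the path is empty. A node from which we retreat is never entered again, so at most $2nk$ edges are set aside. All other edges lie in the cycles.

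Each flush discards at least $nk$ of the at most $mL$ copies created from the input. The total time, including drawing the functions, is therefore $O((m+n)L)$.

### Accuracy

Fix $S$ and let $x\in\{0,1\}^V$ be its indicator vector. For $e=(u,v)$ put $s_e=x_u-x_v$. Call $e$ *outgoing* if $s_e=1$ and *incoming* if $s_e=-1$.

**Lemma 3.** *Suppose a cycle at level $i$ has $p$ outgoing and $q$ incoming edges. Its coin toss changes the weight of the cut by $+2^i d$ or $-2^i d$ with equal probability, where $d$ is determined by the cycle and $d^2\le 4pq$.*

*Proof.* Give the edges of the cycle alternating signs $\sigma_e=\pm1$. The toss multiplies the weight of each $e$ by $1+\xi\sigma_e$, for one uniformly random sign $\xi$. Let $a$ and $b$ be the sums of $\sigma_e$ over the outgoing and the incoming edges, respectively. The cut changes by $\xi2^i d$, where $d=a+b$.

The two edges at a left node have the same tail and opposite signs. The two edges at a right node have the same head and opposite signs. Hence
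$$\sum_e\sigma_es_e=\sum_e\sigma_ex_{\mathrm{tail}(e)}-\sum_e\sigma_ex_{\mathrm{head}(e)}=0. \tag{1}$$
This says that $a=b$. Therefore $d^2=4ab\le4pq$. ∎

*Proof of Theorem 2.* Let $X_i$ be the final weight of the cut if levels $i$ and higher were never flushed. Then $X_0=G(S)$ and $X_L=H(S)$. The difference $X_{i+1}-X_i$ is the total change caused by the coins of level $i$.

Condition on all the randomness of the levels below $i$, and write $\mathbb E_i$ for the conditional expectation. Edges only move upward, so this fixes $X_i$ and the whole sequence of edges that ever arrive at level $i$. Say $P$ of these edges are outgoing and $Q$ are incoming. Then
$$2^i(P+Q)\le X_i .$$

An outgoing edge and an incoming edge have different tails, since exactly one of the two tails lies in $S$. They also have different heads. So they get the same colour at level $i$ with probability exactly $1/k^2$. If $Z$ counts the outgoing–incoming pairs of equal colour, then $\mathbb E_iZ=PQ/k^2$.

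Now also fix the functions $f,g$ of level $i$. All edges of a removed cycle leave the level whichever way its coin falls. So the cycles $C$ removed from level $i$ during the stream are now fixed, and their coins are independent. These cycles are edge-disjoint and monochromatic, so their counts of outgoing and incoming edges satisfy $\sum_Cp_Cq_C\le Z$. By Lemma 3, $X_{i+1}-X_i$ has mean zero and variance at most $4^i\cdot4Z$.

Averaging over $f$ and $g$ gives $\mathbb E_iX_{i+1}=X_i$ and
$$\mathbb E_i(X_{i+1}-X_i)^2\le\frac{4^i\cdot4PQ}{k^2}\le\frac{4^i(P+Q)^2}{k^2}\le\frac{X_i^2}{k^2}. \tag{2}$$
Thus $\mathbb EX_{i+1}^2\le(1+k^{-2})\,\mathbb EX_i^2$. It follows that $\mathbb EX_L=G(S)$ and
$$\operatorname{Var}X_L\le\big((1+k^{-2})^L-1\big)G(S)^2\le\big(e^{\varepsilon^2/9}-1\big)G(S)^2\le\tfrac14\varepsilon^2G(S)^2. \qquad ∎$$

## 3. From the sketch to the minimum cut

As in [ACK+16, DGL+25, LNSW26], a coarse sparsifier proposes candidate cuts and the sketches evaluate them. As in [DGL+25], the evaluation happens inside the recursive contraction algorithm of Karger and Stein [KS96]. We contract the sketches themselves, so no dimension reduction is needed. We include the Karger–Stein analysis for completeness.

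Assume $n\ge4$, since smaller graphs can be stored. Put $D=\lceil\log_2n\rceil$.

### During the stream

We build two objects, using independent randomness.

**An estimator.** Run an odd number $r=\Theta(\log n)$ of independent copies of Theorem 2, obtaining $H_1,\dots,H_r$. Let $\mu(S)$ be the median of $H_1(S),\dots,H_r(S)$. By Chebyshev's inequality, each copy errs by more than $\varepsilon G(S)$ with probability at most $1/4$. By Hoeffding's inequality, for each fixed $S$,
$$\Pr\big[\,|\mu(S)-G(S)|>\varepsilon G(S)\,\big]\le e^{-r/8}. \tag{3}$$
If $\varepsilon<1/n$, we instead store the weights of all $\binom n2\le n/\varepsilon$ pairs and take every $H_j$ to be $G$. In both cases each $H_j$ has $\widetilde O(\min\{n/\varepsilon,n^2\})$ edges.

**A coarse sparsifier.** We use the following theorem.

> **Benczúr–Karger [BK15].** Given $\delta\in(0,1)$ and a weighted graph with $n$ vertices and $m'$ edges, one can compute in $\widetilde O(m'+n)$ time, with high probability, a weighted graph with $O(n\log n/\delta^2)$ edges that preserves every cut within a factor $1\pm\delta$.

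Apply it by the standard merge-and-reduce method [McG14]. Split the stream into blocks of $\Theta(n\log n/\delta^2)$ edges and place them at the leaves of a balanced binary tree. At each internal node, sparsify the union of the two children as soon as both are ready. The depth is $O(\log n)$, and only $O(\log n)$ graphs are stored at a time.

With a suitable $\delta=\Theta(1/\log^2n)$, this takes $\widetilde O(n)$ bits and $\widetilde O(m+n)$ time. With high probability it yields a graph $K$ that preserves every cut of $G$ within a factor $1\pm\frac1{3D}$. Assume that it does.

If $K$ is disconnected, output one of its components and the value $0$. Otherwise fix a minimum cut $S^*$ of $G$, and let $\lambda_K$ be the minimum cut value of $K$. Then
$$K(S^*)\le\frac{3D+1}{3D-1}\,\lambda_K\le(1+1/D)\,\lambda_K. \tag{4}$$

### After the stream

The following procedure receives $K,H_1,\dots,H_r$ on a common set of $N$ vertices, with parallel edges merged and loops deleted.

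> **Search.** If $N=3$, evaluate $\mu$ on all three cuts and return the best. Otherwise do the following four times independently, and return the cut with the smallest $\mu$, together with that value.
>
> 1. In a copy of $K$, repeatedly contract a non-loop edge chosen with probability proportional to its weight, until $t=\lceil N/2\rceil+1$ vertices remain.
> 2. Identify the same vertices in copies of $H_1,\dots,H_r$.
> 3. Recurse, and lift the returned cut to the $N$ current vertices.

Contraction does not change the weight of a surviving cut, so the values computed are those of $\mu$ on the corresponding subsets of $V$. We run Search $\Theta(\log^2n)$ times and output the best cut $\widehat S$ and the number $\mu(\widehat S)$.

**Time and space.** Since $t-2=\lceil(N-2)/2\rceil$, the recursion has depth at most $D$, and a call at depth $j$ has $N\le n/2^j+3$.

Each graph in a call has at most $N^2$ edges. Step 1 can draw the edges without replacement from a binary tree of weight sums, skipping loops by union–find. Step 2 relabels and sorts edge lists. So a call costs $\widetilde O(N^2)$, apart from its recursive calls. Depth $j$ costs $4^j\cdot\widetilde O((n/2^j+3)^2)=\widetilde O(n^2)$, and the total time is $\widetilde O(n^2)$.

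At most $D+1$ calls are active at once, and contraction never adds edges. The space is therefore $\widetilde O(n/\varepsilon)$ bits.

**The cut $S^*$ is evaluated.** When $i\ge4$ vertices remain, each has weighted degree at least $\lambda_K$, so the contracted $K$ has total weight at least $i\lambda_K/2$. By (4), the next contraction destroys a surviving $S^*$ with probability at most $\beta/i$, where $\beta=2+2/D\le3$. Bernoulli's inequality gives
$$\Big(1-\frac\beta i\Big)^{-1}\le1+\frac{\beta}{i-3}\le\Big(\frac{i-2}{i-3}\Big)^{\beta}.$$
Hence $S^*$ survives Step 1 with probability at least
$$\prod_{i=t+1}^N\Big(\frac{i-3}{i-2}\Big)^\beta=\Big(\frac{t-2}{N-2}\Big)^\beta\ge2^{-\beta}.$$

Consider the calls in which $S^*$ has survived so far and $j$ levels of recursion remain. Let $\pi_j$ be the least probability that such a call evaluates $S^*$. Then $\pi_0=1$ and $\pi_j\ge1-(1-2^{-\beta}\pi_{j-1})^4$. Since $(1-y)^4\le1/(1+4y)$ for $y\in[0,1]$,
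$$\frac1{\pi_j}\le1+\frac{4^{1/D}}{\pi_{j-1}},\qquad\text{and so}\qquad\frac1{\pi_j}\le\sum_{h=0}^{j}4^{h/D}\le4(D+1)\quad\text{for }j\le D.$$
Thus, with high probability, one of the $\Theta(\log^2n)$ runs evaluates $S^*$.

**The output is correct.** Altogether $\widetilde O(n^2)$ cuts are evaluated. They depend only on $K$ and the random contractions, so they are independent of $H_1,\dots,H_r$. By (3) and a union bound, with high probability $\mu$ is accurate on all of them. Then
$$(1-\varepsilon)\lambda\le(1-\varepsilon)G(\widehat S)\le\mu(\widehat S)\le\mu(S^*)\le(1+\varepsilon)\lambda .$$
Running the algorithm with $\varepsilon/3$ in place of $\varepsilon$ proves Theorem 1. ∎

## 4. A by-product: spectral queries

This section is not needed for Theorem 1. Ding et al. also maintain a subgraph of size $\widetilde O(n/\varepsilon)$ that approximates the quadratic form
$$G(x)=\sum_{e=(u,v)}w_e(x_u-x_v)^2$$
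at each fixed $x\in\mathbb R^V$. Our argument recovers that space bound without expander decomposition. It does not recover their update time for this stronger sketch.

**Proposition 4.** *Let $1/n\le\varepsilon<1$. In one pass, using $O(n\log^{5/2}n/\varepsilon)$ words and polynomial time, one can compute a positively reweighted subgraph $H$ with $\mathbb EH(x)=G(x)$ and $\operatorname{Var}H(x)\le\frac14\varepsilon^2G(x)^2$ for each fixed $x\in\mathbb R^V$.*

*Proof.* Use the algorithm of Section 2, with $k$ chosen below, but let each flush remove just one shortest cycle. This cycle has length at most $\ell=2\lceil\log_2(2nk)\rceil$. Indeed, there are twice as many edges as nodes, so repeatedly deleting nodes of degree at most two leaves a nonempty multigraph of minimum degree at least three. Breadth-first search in that multigraph finds a cycle within depth $\ell/2$.

Again put $s_e=x_u-x_v$. Identity (1) holds for real $x$. A coin toss at level $i$ changes the quadratic form by $\pm2^i d$, where
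$$d=\sum_e\sigma_es_e^2=\sum_e\sigma_es_e^2-\Big(\sum_e\sigma_es_e\Big)\Big(\sum_es_e\Big)=-\sum_{\{e,e'\}}(\sigma_e+\sigma_{e'})\,s_es_{e'} .$$
The last sum is over unordered pairs of distinct edges of the cycle. Only pairs of equal sign contribute, and there are at most $\ell^2/4$ of them. By Cauchy–Schwarz,
$$d^2\le\ell^2\sum_{\{e,e'\}:\ \sigma_e=\sigma_{e'}}s_e^2s_{e'}^2 .$$

Two edges of equal sign have the same colour and share no node, so they have different tails and different heads. Any fixed pair with different tails and different heads gets the same colour with probability $1/k^2$. Sum over the edge-disjoint cycles of the level as before, with $X_i$ now denoting the value of the quadratic form. In place of (2) we get
$$\mathbb E_i(X_{i+1}-X_i)^2\le\frac{\ell^2}{k^2}\Big(2^i\sum_{e\text{ arriving at level }i}s_e^2\Big)^2\le\frac{\ell^2}{k^2}X_i^2 .$$
Choose $k=\Theta(\log^{3/2}n/\varepsilon)$ so that $k\ge3\ell\sqrt L/\varepsilon$, and finish as in Theorem 2. ∎
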